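\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\N}{\mathbf N}
\newcommand{\F}{\mathbf F}
\newcommand{\vv}{\mathbf v}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title[A wave map proof for a system of nematic liquid crystals]
{A wave map proof of existence for a damped wave system of nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Zheng on global weak solutions of a damped wave system for nematic liquid crystals in one space dimension. The solution is the projection of a wave map into a Lorentzian manifold whose metric encodes the wave speed, the unit length constraint and the damping. We also prove their results on continuous dependence and on singularity formation at small energy.
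\end{abstract}
\maketitle

\section{Introduction}

A nematic liquid crystal is modelled by a unit vector field $\n=(n_1,n_2,n_3)$, called the director. Its Oseen--Franck energy involves three positive constants $\alpha,\beta,\gamma$, for splay, twist and bend. Suppose that the inertia of the director is retained \cite{AH,Sax}, that it is damped with coefficient $\mu\ge0$, and that $\alpha=\beta$. Waves depending on one space variable then obey
\begin{equation}\label{sys}
\n_{tt}+\mu\n_t-(c^2\n_x)_x=\F,\qquad |\n|=1,
\end{equation}
where, with $\nu_1=\gamma$ and $\nu_2=\nu_3=\alpha$,
\[
c^2=\alpha+(\gamma-\alpha)n_1^2,\qquad
F_i=\bigl(-|\n_t|^2+(2c^2-\nu_i)|\n_x|^2\bigr)n_i .
\]
We fix constants with $0<C_L\le c\le C_U$.

For planar waves with $\mu=0$, Glassey, Hunter and Zheng \cite{GHZ} showed that smooth solutions break down. Bressan and Zheng \cite{BZ} continued them as weak solutions by means of energy-dependent characteristic coordinates, and Holden and Raynaud \cite{HR} built a semigroup of such solutions. The method of \cite{BZ} was extended to directors in $\mathbb S^2$ in \cite{ZZ10,ZZ12,CZZ}, and to $\mu>0$ by Chen and Zheng \cite{CZ}. For later work on uniqueness and stability when $\mu=0$, see \cite{BCZ,CCS}.

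In this paper we reprove the three theorems of \cite{CZ}. Our main concern is global existence, Theorem \ref{exist} below. The initial data are
\begin{equation}\label{ID}
\n(0,\cdot)=\n_0,\quad \n_t(0,\cdot)=\vv_0,\qquad
\n_0',\vv_0\in L^2(\R),\quad |\n_0|=1,\quad \n_0\cdot\vv_0=0 .
\end{equation}
The last two conditions are forced by $|\n|=1$. We write
\[
\E(t)=\frac12\int\bigl(|\n_t|^2+c^2|\n_x|^2\bigr)\,dx,
\]
and $\E_0$ for the energy of the data.

The first theorem explains why weak solutions are needed. For $\n=(\cos u,\sin u,0)$, system \eqref{sys} reduces to
\begin{equation}\label{uc}
u_{tt}+\mu u_t-c(u)\bigl(c(u)u_x\bigr)_x=0,\qquad c^2(u)=\gamma\cos^2u+\alpha\sin^2u .
\end{equation}

\begin{thm}\label{sing}
Let $c'(u_0)>0$, and let $\phi,\eta\in C^1_c(\R)$ with $-\phi'(0)>\mu/c'(u_0)$. Consider \eqref{uc} with the data
\[
u(0,x)=u_0+\e\phi(x/\e)+\e^2\eta(\e^{2/3}x),\qquad
u_t(0,x)=\bigl(\e-c(u(0,x))\bigr)u_x(0,x),
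\]
whose energy is $O(\e)$. There is $T<\infty$ such that, for all small $\e>0$, the solution does not remain $C^1$ on $[0,T]\times\R$.
\end{thm}

In \cite{CZ} the threshold for $-\phi'(0)$ is larger by the factor $8C_U/C_L$, and a sign condition is imposed as well.

Following \cite{CZ}, we call a unit vector field $\n$ on $[0,\infty)\times\R$ a \emph{weak solution} of \eqref{sys}--\eqref{ID} if it has the two properties below.
{\em
\begin{itemize}
\item[1.] $\n\in H^1_{\rm loc}$, $\n(0,\cdot)=\n_0$, and for every $\varphi\in C^1_c(\R^2)$,
\begin{equation}\label{weak}
\iint_{t>0}\bigl(\varphi_t\n_t-\mu\varphi\n_t-c^2\varphi_x\n_x+\varphi\F\bigr)\,dx\,dt
+\int\varphi(0,x)\vv_0\,dx=0 .
\end{equation}
\item[2.] $\n$ is locally H\"older continuous with exponent $1/2$. For $1\le p<2$, the map $t\mapsto\n(t,\cdot)$ is $C^1$ from $[0,\infty)$ into $L^p_{\rm loc}$, with derivative $\vv_0$ at $t=0$. Moreover $\|\n(t,\cdot)-\n(s,\cdot)\|_{L^2}\le L|t-s|$ for some constant $L$.
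\end{itemize}}

\begin{thm}\label{exist}
For every $\mu\ge0$, problem \eqref{sys}--\eqref{ID} has a global weak solution such that $\E(t)\le\E(0)$ for all $t\ge0$.
\end{thm}

\begin{thm}\label{cd}
Let $(\n_0^k,\vv_0^k)$ be data as in \eqref{ID}. Assume that $\n_0^k\to\n_0$ locally uniformly, and that $(\n_0^k)'\to\n_0'$ and $\vv_0^k\to\vv_0$ in $L^2$. Then the solutions constructed for Theorem \ref{exist} satisfy $\n^k\to\n$ uniformly on bounded subsets of $[0,\infty)\times\R$.
\end{thm}

The idea is to solve the wave map equation for the Lorentzian metric
\begin{equation}\label{metric}
c(\n)\bigl(e^{\mu t}|d\n|^2-dt\,dz\bigr)\qquad\text{on }\R_t\times\R_z\times\mathbb S^2 .
\end{equation}
This one equation replaces the first order system of \cite{CZ}, which has thirteen unknowns, five algebraic constraints and three cross-derivative conditions. Apart from $|\n|=1$, the only constraint left is that the characteristics are null curves. The return to the variables $(t,x)$ is also shorter. One inequality between pairs of points shows that $\n$ is well defined and H\"older continuous, and that the change of variables is one-to-one almost everywhere. The time regularity follows from the equation itself. We never approximate the data, nor study the level curves of $t$.

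The characteristic coordinates and the use of energy to bound the solution in them are due to \cite{BZ}. The closest formulation to ours is that of \cite{HR}, where the scalar undamped equation is written as a bilinear second order system for $t,x,u$ and two potentials. Our $z$ is a weighted version of their potential $K$, and our a priori bound follows theirs. Adding a null coordinate to geometrize a mechanical system goes back to Eisenhart \cite{Eis}. It is known in physics that a string in a warped metric has a field-dependent wave speed in light-cone gauge \cite{MTT}. Smooth wave maps in $1+1$ dimensions are treated in \cite{Gu,Mu}. We have not seen the link between \eqref{sys} and \eqref{metric} in the literature. Lemma \ref{transport} is the commutator argument of DiPerna and Lions \cite{DL}. For Theorem \ref{sing} we use the Riccati argument of \cite{GHZ}, and control the second Riemann variable by its energy flux, as is done for a related damped model in \cite{CHL}. No result of these papers is assumed. Beyond basic analysis we use only the area formula and the Poincar\'e--Miranda theorem.

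Section 2 motivates \eqref{metric}, and Section 3 proves Theorem \ref{sing}. The wave map equation is set up in Section 4 and solved in Section 5. Sections 6--8 return to $(t,x)$ and prove Theorems \ref{exist} and \ref{cd}.

\section{The system and its lift}

Let $\nabla c$ be the gradient of $c$ on the sphere, so that $c\nabla c=(\gamma-\alpha)n_1(\mathbf e_1-n_1\n)$. Then $(c^2-\nu_i)n_i=-c(\nabla c)_i$. In terms of
\[
R=\n_t+c\n_x,\qquad S=\n_t-c\n_x,
\]
we therefore have
\begin{equation}\label{F}
\F=-\frac{|R-S|^2}{4c}\,\nabla c-(R\cdot S)\,\n,\qquad
\E=\frac14\int\bigl(|R|^2+|S|^2\bigr)\,dx .
\end{equation}

The rest of this section is motivation only. For a smooth solution, conservation of the momentum $e^{\mu t}\n_t\cdot\n_x$ provides a function $z$ with
\[
z_t+cz_x=e^{\mu t}|R|^2,\qquad z_t-cz_x=e^{\mu t}|S|^2 .
\]
These relations say that $(t,z,\n)$ maps both families of characteristics to null curves of \eqref{metric}. Choose coordinates $(X,Y)$ in which the characteristics are horizontal and vertical, so that $x_X=ct_X$ and $x_Y=-ct_Y$. Then $(t,z,\n)$ turns out to be a wave map of $(X,Y)$. We shall argue in the opposite direction: we construct the wave map first, and then prove that it yields a solution of \eqref{sys}.

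\section{Singularity formation: Proof of Theorem \ref{sing}}

Put $g=c'/(4c)$ and $S_*=-2c(u_0)\phi'(0)>0$. The hypothesis reads $g(u_0)S_*>\mu/2$. Fix $g_0<g(u_0)$ and $0<s_0<S_*$ such that $\kappa:=g_0-\mu/(2s_0)>0$, and let $T=1/(\kappa s_0)$. Suppose that $u$ is a $C^1$ solution on $[0,T]\times\R$.

\step1
The scalar variables $R=u_t+cu_x$ and $S=u_t-cu_x$ satisfy
\[
\begin{aligned}
R_t-cR_x&=g(R^2-S^2)-\tfrac\mu2(R+S),\\
S_t+cS_x&=g(S^2-R^2)-\tfrac\mu2(R+S).
\end{aligned}
\]
The flows of $\pm c(u)$ are $C^1$ changes of variables, so these equations hold classically along characteristics. They imply
\[
(R^2+S^2)_t+\bigl(c(S^2-R^2)\bigr)_x=-\mu(R+S)^2\le0 .
\]
Let $x(t)$ be the forward characteristic from the origin. Integration over the characteristic triangle with top vertex $(T,x(T))$ gives
\begin{equation}\label{flux}
2C_L\int_0^TR^2(t,x(t))\,dt\le\int(R^2+S^2)(0,x)\,dx=O(\e).
\end{equation}

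\step2
Along $x(t)$ we have $du/dt=R$. By \eqref{flux}, both $u-u_0$ and $\int_0^T|gR^2+\frac\mu2R|\,dt$ are $O(\sqrt\e)$ there. Also $S(0,0)\to S_*$ as $\e\to0$. Hence, for small $\e$,
\[
S(t)>s_0+\int_0^t\bigl(g_0S^2-\tfrac\mu2S\bigr)\,d\tau,\qquad 0\le t\le T .
\]
The integrand is at least $\kappa S^2$ while $S\ge s_0$, so $S$ never drops to $s_0$. Thus $y=s_0+\kappa\int_0^tS^2\,d\tau$ satisfies $y'=\kappa S^2\ge\kappa y^2$. This gives $1/y(T)\le1/s_0-\kappa T=0$, a contradiction. \qed

\section{The wave map in energy-dependent coordinates}

\subsection{The equation and its data}
The unknown is $Z=(t,z,\N)\in\R\times\R\times\R^3$, a function of $(X,Y)$ on
\[
\Omega=\{X+Y\ge0\},\qquad\text{or on a strip }\ \Omega_T=\{0\le X+Y\le T\}.
\]
Extend $c$ to a smooth positive function on $\R^3$. Extend $\nabla c$ as $|\N|^2Dc-(\N\cdot Dc)\N$, which is orthogonal to $\N$ everywhere. Set
\[
c=c(\N),\qquad a=ce^{\mu t},\qquad b=ce^{-\mu t},\qquad
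\Box_wf=(wf_X)_Y+(wf_Y)_X .
\]
The wave map Lagrangian of \eqref{metric} is $c\Lambda$, where
\[
\Lambda=e^{\mu t}\,\N_X\cdot\N_Y-\tfrac12(t_Xz_Y+t_Yz_X).
\]
Its Euler--Lagrange equations, which we take as our starting point, are
\begin{equation}\label{W}
\left\{
\begin{aligned}
\Box_c\,t&=0,\\
\Box_c\,z&=-2\mu a\,\N_X\cdot\N_Y,\\
\Box_a\N&=\Lambda\,\nabla c-2a(\N_X\cdot\N_Y)\N .
\end{aligned}\right.
\end{equation}
Since $\Box_wf=2wf_{XY}+w_Yf_X+w_Xf_Y$, this has the form
\begin{equation}\label{Gamma}
Z_{XY}=\Gamma(Z)(Z_X,Z_Y),
\end{equation}
where $\Gamma(Z)$ is bilinear, smooth in $(t,\N)$, and independent of $z$.

Let $R_0,S_0=\vv_0\pm c(\n_0)\n_0'$, and let $\xi$ be the inverse of the function
\[
\sigma(x)=x+\frac12\int_0^x\bigl(|R_0|^2+|S_0|^2\bigr)\,dy .
\]
Both $\sigma$ and $\xi$ are absolutely continuous, and
\begin{equation}\label{xi}
0<\xi'\le1\ \text{ a.e.},\qquad \int_{\R}(1-\xi')\,ds=2\E_0 .
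\end{equation}
With $\n_0,R_0,S_0$ evaluated at $\xi(s)$, define
\[
U(s)=\frac{\xi'(s)}{2c(\n_0)}\bigl(1,|R_0|^2,R_0\bigr),\qquad
V(s)=\frac{\xi'(s)}{2c(\n_0)}\bigl(1,|S_0|^2,S_0\bigr).
\]
As $\xi'\,(1+\frac12|R_0|^2+\frac12|S_0|^2)=1$, the functions $U,V$ are bounded independently of the data. Put
\[
Z^0(X,Y)=(0,0,\n_0(0))+\int_0^XU\,ds-\int_0^{-Y}V\,ds,
\]
and let $\Delta(X,Y)=\{(X',Y')\in\Omega:X'\le X,\ Y'\le Y\}$. By a \emph{solution} on $\Omega_T$ we mean a function
\begin{equation}\label{int}
Z=Z^0+\iint_{\Delta(X,Y)}G,\qquad G\in L^\infty(\Omega_T),
\end{equation}
such that $G=\Gamma(Z)(Z_X,Z_Y)$ a.e. Here
\begin{equation}\label{der}
Z_X=U(X)+\int_{-X}^YG(X,Y')\,dY',\qquad
Z_Y=V(-Y)+\int_{-Y}^XG(X',Y)\,dX' .
\end{equation}
Thus $Z_X$ is defined for a.e.\ $X$ and all $Y$, and is Lipschitz in $Y$. It is the derivative of $Z$ along every horizontal line. The symmetric statements hold for $Z_Y$. At a point $(s,-s)$ of the initial line,
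\begin{equation}\label{data}
\begin{gathered}
t=0,\qquad \N=\n_0(\xi),\qquad c(\N_X+\N_Y)=\xi'\,\vv_0(\xi),\\
c(t_X+t_Y)=\xi',\qquad b(z_X+z_Y)=1-\xi' .
\end{gathered}
\end{equation}
If $f$ is Lipschitz in $Y$ and $h$ is Lipschitz in $X$, Fubini's theorem gives
\begin{multline}\label{green}
\int_{-Y}^Xf(X',Y)\,dX'+\int_{-X}^Yh(X,Y')\,dY'\\
=\int_{-Y}^X(f+h)(s,-s)\,ds+\iint_{\Delta(X,Y)}(f_Y+h_X).
\end{multline}

\subsection{The constraints}

\begin{prop}\label{null}
Every solution on $\Omega_T$ satisfies $|\N|=1$ and
\begin{gather}
c|\N_X|^2=b\,t_Xz_X,\qquad c|\N_Y|^2=b\,t_Yz_Y,\qquad t_X,z_X,t_Y,z_Y\ge0,\label{cone}\\
\Box_b\,z\le0 .\label{diss}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{W}, the function $\rho=|\N|^2-1$ solves $\Box_a\rho=-4a(\N_X\cdot\N_Y)\rho$. This equation is linear with bounded coefficients, and $\rho,\rho_X,\rho_Y$ vanish on the initial line. Gronwall's inequality gives $\rho=0$. In particular $\N\cdot\N_X=0$ and $\N_X\cdot\nabla c=c_X$.

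Next we use the product rule in the form
\[
2(wf_Xh_X)_Y=h_X\Box_wf+f_X\Box_wh-w_X(f_Xh_Y+f_Yh_X).
\]
Together with \eqref{W} and $a_X=e^{\mu t}c_X+\mu at_X$, it yields
\[
\begin{aligned}
(a|\N_X|^2)_Y&=c_X\Lambda-a_X\N_X\cdot\N_Y\\
&=-\mu at_X\,\N_X\cdot\N_Y-\tfrac12c_X(t_Xz_Y+t_Yz_X)=(ct_Xz_X)_Y .
\end{aligned}
\]
On the initial line $a|\N_X|^2=ct_Xz_X$, so this holds for a.e.\ $X$ and all $Y$. It is the first identity in \eqref{cone}.

On a vertical line, \eqref{Gamma} is a linear homogeneous ODE for $Z_X$ with initial value $U(X)\ne0$. Hence $Z_X$ never vanishes. By the identity just proved, $t_X+z_X=0$ would force $Z_X=0$. So $t_X+z_X$ stays positive, and $t_Xz_X\ge0$ gives $t_X,z_X\ge0$. The argument for $Z_Y$ is symmetric.

Finally, the second equation of \eqref{W} gives
\[
\Box_b\,z=-\mu\bigl[2c\,\N_X\cdot\N_Y+b(t_Yz_X+t_Xz_Y)\bigr].
\]
The bracket is nonnegative, since $2c|\N_X||\N_Y|=2b\sqrt{t_Yz_X\,t_Xz_Y}$.
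\end{proof}

\section{Solutions in the energy coordinates}

\begin{prop}\label{global}
For each $T$ there is a unique solution on $\Omega_T$. The functions $t,Z_X,Z_Y,Z_{XY}$ are bounded on $\Omega_T$ by a constant $C_T$ independent of the data.
\end{prop}

\begin{proof}
We first bound a given solution. Apply \eqref{green} to $(ct_X,ct_Y)$ and to $(bz_X,bz_Y)$. By \eqref{W}, \eqref{diss}, \eqref{data} and \eqref{xi}, the integrals over the horizontal and vertical sides of $\Delta(X,Y)$ satisfy
\begin{align}
\int ct_X\,dX'+\int ct_Y\,dY'&=\xi(X)-\xi(-Y)\le X+Y,\label{A}\\
\int bz_X\,dX'+\int bz_Y\,dY'&\le\min\{X+Y,\,2\E_0\}.\label{B}
\end{align}
All four integrands are nonnegative, and $t=\int t_X\,dX'=\int t_Y\,dY'$. Therefore
\begin{equation}\label{time}
2C_L\,t\le\xi(X)-\xi(-Y)\le2C_U\,t .
\end{equation}
So $0\le t\le T/(2C_L)$, and $\Gamma(Z)$ and $1/b$ are bounded on $\Omega_T$. By \eqref{cone} we have $|Z_Y|\le2(t_Y+z_Y)$. Hence $\int|Z_Y|\,dY'\le C_T$ on every vertical line of $\Omega_T$. Gronwall's inequality in \eqref{Gamma} now gives
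\[
|Z_X(X,Y)|\le|U(X)|\exp\Bigl(C_T\int_{-X}^Y|Z_Y|\,dY'\Bigr).
\]
This bounds $Z_X$. The bound for $Z_Y$ is symmetric, and \eqref{Gamma} then bounds $Z_{XY}$.

For existence, suppose that $G$ is known on $\Omega_T$, where possibly $T=0$. Changing $G$ on $\Omega_{T+\delta}\setminus\Omega_T$ by $m$ in the sup norm changes $Z,Z_X,Z_Y$ by $O(\delta m)$, in view of \eqref{int} and \eqref{der}. So $G\mapsto\Gamma(Z)(Z_X,Z_Y)$ is a contraction on a ball of $L^\infty(\Omega_{T+\delta}\setminus\Omega_T)$ for small $\delta$. The size of $\delta$ depends only on upper bounds for $T$ and for $t,Z_X,Z_Y$ on $\Omega_T$. By the estimates above, finitely many steps reach any given $T$, and each extension is unique.
\end{proof}

\section{Return to the original variables}

Let $Z$ be the solution on $\Omega$. By \eqref{A} we may define
\begin{equation}\label{x}
x(X,Y)=\xi(-Y)+\int_{-Y}^Xct_X\,dX'=\xi(X)-\int_{-X}^Yct_Y\,dY' .
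\end{equation}
Then $x_X=ct_X$, $x_Y=-ct_Y$ and $\xi(-Y)\le x\le\xi(X)$. The map $\Phi=(t,x)$ is locally Lipschitz, and
\[
J:=|\det D\Phi|=2c\,t_Xt_Y .
\]

\step1
\emph{$\Phi$ is a proper map onto $[0,\infty)\times\R$.}
By \eqref{time}, $\xi(X)$ and $\xi(-Y)$ lie within $2C_Ut$ of $x$. Since $|\xi(s)-s|\le2\E_0$, preimages of bounded sets are bounded.

Fix $(t^*,x^*)$ with $t^*\ge0$, and consider the rectangle $0\le X+Y\le T$, $|X-Y|\le M$. We have $t=0$ on the side $X+Y=0$. If $T$ is large, \eqref{time} gives $t>t^*$ on the opposite side. If then $M$ is large, $\pm(x-x^*)>0$ on the sides $X-Y=\pm M$. The Poincar\'e--Miranda theorem \cite{Ku} says that a continuous map from a rectangle to $\R^2$ has a zero if its first component has weakly opposite signs on one pair of opposite sides, and its second component on the other pair. So $\Phi$ takes the value $(t^*,x^*)$.

\step2
\emph{Definition and H\"older continuity of $\n$.}
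Take $P=(X,Y)$ and $P'=(X',Y')$ in $\Omega$ with $X\le X'$. Let $\Sigma\subset\Omega$ be the path going horizontally from $P$ to $(X',Y)$ and then vertically to $P'$. Along $\Sigma$ we have $|dx|=c\,|dt|$. Moreover, $t$ is monotone on $\Sigma$ if $Y\le Y'$, and $x$ is monotone if $Y\ge Y'$. In both cases
\begin{equation}\label{path}
\int_\Sigma|dt|\le C\,|\Phi(P)-\Phi(P')| .
\end{equation}
By \eqref{cone}, $|\N_X|^2=t_X\cdot bz_X/c$, and likewise for $\N_Y$. The Cauchy--Schwarz inequality and \eqref{B} give
\begin{equation}\label{holder}
|\N(P)-\N(P')|^2\le\frac{4\E_0}{C_L}\int_\Sigma|dt|\le C\,\E_0\,|\Phi(P)-\Phi(P')| .
\end{equation}
Hence $\N=\n\circ\Phi$ for a unique unit vector field $\n$ on $[0,\infty)\times\R$, which is H\"older continuous with exponent $1/2$. Since $\Phi(s,-s)=(0,\xi(s))$, we have $\n(0,\cdot)=\n_0$.

\step3
\emph{Change of variables.}
The area formula \cite[\S3.3]{EG} states that, for locally Lipschitz $\Phi$ and measurable $f\ge0$,
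\[
\iint_\Omega fJ\,dX\,dY=\iint\sum_{P\in\Phi^{-1}(t,x)}f(P)\,dx\,dt .
\]
As $\Phi$ is proper, almost every fibre of $\Phi$ is therefore finite. But if $\Phi(P)=\Phi(P')$, then $\Phi$ is constant on the whole path $\Sigma$, by \eqref{path}. So almost every fibre is a single point. The formula also shows that null sets and the set $\{J=0\}$ have null images. A function defined a.e.\ on $\{J>0\}$ can thus be read as a function of $(t,x)$, with $dx\,dt=J\,dX\,dY$. In this sense we now \emph{define}
\[
R=\N_X/t_X,\qquad S=\N_Y/t_Y .
\]
These are locally integrable in $(t,x)$, because $JR$ and $JS$ are locally bounded. By \eqref{cone},
\begin{equation}\label{zRS}
z_X=e^{\mu t}t_X|R|^2,\qquad z_Y=e^{\mu t}t_Y|S|^2\qquad\text{on }\{J>0\}.
\end{equation}

\step4
\emph{The derivatives of $\n$.}
For $\varphi\in C^1_c(\R^2)$, the function $\psi=\varphi\circ\Phi$ is Lipschitz with compact support, and
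\begin{equation}\label{chain}
\psi_X=t_X(\varphi_t+c\varphi_x),\qquad \psi_Y=t_Y(\varphi_t-c\varphi_x).
\end{equation}
Let $\varphi$ be supported in $\{t>0\}$. Integrating by parts with $\Box_ct=0$ and $t_{XY}=t_{YX}$, we find
\begin{align*}
\iint\n\varphi_t\,dx\,dt&=\iint_\Omega c\,\N(t_Y\psi_X+t_X\psi_Y)=-\iint_\Omega c\,\psi(t_Y\N_X+t_X\N_Y),\\
\iint\n\varphi_x\,dx\,dt&=\iint_\Omega\N(t_Y\psi_X-t_X\psi_Y)=-\iint_\Omega\psi(t_Y\N_X-t_X\N_Y).
\end{align*}
The last integrands vanish on $\{J=0\}$, since $t_X=0$ implies $\N_X=0$ and $t_Y=0$ implies $\N_Y=0$. Hence, as distributions,
\begin{equation}\label{ntnx}
\n_t=\frac{R+S}2,\qquad \n_x=\frac{R-S}{2c}.
\end{equation}

\step5
\emph{The equation.}
We claim that
\begin{equation}\label{source}
\Box_a\N=e^{\mu t}J\,\F\qquad\text{a.e.\ in }\Omega,
\end{equation}
where the right side is read as $0$ on $\{J=0\}$. On $\{J>0\}$, \eqref{zRS} gives $\Lambda=-\frac12e^{\mu t}t_Xt_Y|R-S|^2$, so the claim follows from \eqref{W} and \eqref{F}. On $\{t_X=0\}$ we have $\N_X=0$, and hence $a_X=0$. Also $\N_{XY}=0$ a.e.\ on this set, because the derivative of a Lipschitz function vanishes a.e.\ on its zero set. Thus $\Box_a\N=2a\N_{XY}+a_Y\N_X+a_X\N_Y=0$ a.e.\ there. The set $\{t_Y=0\}$ is symmetric, and \eqref{source} follows.

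Now let $\varphi\in C^1_c(\R^2)$ be arbitrary. By \eqref{chain} and \eqref{ntnx},
\[
c(\psi_Y\N_X+\psi_X\N_Y)=J(\varphi_t\n_t-c^2\varphi_x\n_x),
\]
the left side being zero on $\{J=0\}$. Multiply \eqref{source} by $\psi$, integrate by parts, and use \eqref{data} on the initial line. The result is
\[
\iint_{t>0}e^{\mu t}\bigl(\varphi_t\n_t-c^2\varphi_x\n_x+\varphi\F\bigr)\,dx\,dt+\int\varphi(0,x)\vv_0\,dx=0 .
\]
Replacing $\varphi$ by $e^{-\mu t}\varphi$ gives \eqref{weak}.

\section{The energy bound}

Let $0\le\chi\in C_c(0,\infty)$ and $\theta(t)=\int_t^\infty\chi$. Apply \eqref{green} to $f=\theta(t)bz_X$ and $h=\theta(t)bz_Y$. The left side is nonnegative, so \eqref{diss}, \eqref{data} and \eqref{xi} give
\[
\iint_{\Delta(X,Y)}\chi(t)\,b\,(t_Yz_X+t_Xz_Y)\le2\E_0\,\theta(0).
\]
The integrand is nonnegative. On $\{J>0\}$ it equals $\frac12\chi(t)(|R|^2+|S|^2)J$, by \eqref{zRS}. Letting $X,Y\to\infty$, we obtain $\int\chi\,\E\,dt\le\E_0\int\chi\,dt$. Since $\chi$ is arbitrary,
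\begin{equation}\label{energy}
\E(t)\le\E_0\qquad\text{for a.e. }t>0 .
\end{equation}
In particular $\n\in H^1_{\rm loc}$. The exceptional times are removed in the next section.

\section{Regularity in time and dependence on the data}

\subsection{Continuity of the derivatives}

\begin{lem}\label{transport}
On $(0,T)\times\R$, let $v\in L^\infty$ with $v_x\in L^2$, and let $r\in L^2$ vanish for large $|x|$. If $H:=r_t+(vr)_x\in L^1$, then $r$ agrees a.e.\ with a function in $C([0,T];L^1(\R))$.
\end{lem}

\begin{proof}
Let $r^\delta=\omega_\delta*r$ be a standard mollification in $x$. Then $r^\delta_t+(vr^\delta)_x=H^\delta$, where $H^\delta=\omega_\delta*H+K_\delta r$ and
\[
K_\delta r=v_xr^\delta+\int\omega_\delta'(y)\bigl(v(t,x)-v(t,x-y)\bigr)r(t,x-y)\,dy .
\]
By the Cauchy--Schwarz inequality, $\|K_\delta r\|_{L^1}\le C\|v_x\|_{L^2}\|r\|_{L^2}$. Also $K_\delta r=(vr^\delta)_x-\omega_\delta*(vr)_x$ tends to $0$ in $L^1$ when $r\in C_c^\infty$. By density it does so for every $r\in L^2$. Thus $H^\delta\to H$ in $L^1$.

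Each $r^\delta$ lies in $W^{1,1}\subset C([0,T];L^1)$. The difference $d=r^\delta-r^{\delta'}$ satisfies $|d|_t+(v|d|)_x=(H^\delta-H^{\delta'})\operatorname{sgn}d$. Hence
\[
\sup_t\|d(t)\|_{L^1(\R)}\le T^{-1}\|d\|_{L^1}+\|H^\delta-H^{\delta'}\|_{L^1}\longrightarrow0
\qquad\text{as }\delta,\delta'\to0 .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{exist}]
Since $\n\in H^1_{\rm loc}$, mollification shows that $(c\n_x)_t-(c\n_t)_x=c_t\n_x-c_x\n_t$. Therefore \eqref{sys} gives
\[
\begin{aligned}
R_t-(cR)_x&=\F-\mu\n_t+(c_t\n_x-c_x\n_t),\\
S_t+(cS)_x&=\F-\mu\n_t-(c_t\n_x-c_x\n_t).
\end{aligned}
\]
By \eqref{energy}, the right sides are integrable on bounded sets. Apply Lemma \ref{transport}, with $v=\mp c$, to the components of $R$ and $S$ multiplied by a cutoff in $x$. We find that $R,S\in C([0,\infty);L^1_{\rm loc})$. By continuity, for all $s,t\ge0$,
\[
\n_x(t,\cdot)=\frac{R-S}{2c}(t,\cdot),\qquad
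\n(t,\cdot)-\n(s,\cdot)=\int_s^t\frac{R+S}2(\tau,\cdot)\,d\tau .
\]
Fatou's lemma extends \eqref{energy} to every $t$. Interpolation between $L^1$ and $L^2$ then shows that $R$ and $S$ are continuous with values in $L^p_{\rm loc}$ for $p<2$. So $t\mapsto\n(t,\cdot)$ is $C^1$ in $L^p_{\rm loc}$, and is Lipschitz in the $L^2$ distance with $L=\sqrt{2\E_0}$. Finally, test functions in \eqref{weak} that concentrate at $t=0$ give $\n_t(0,\cdot)=\vv_0$. Thus $\E(0)=\E_0$, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{cd}}
A superscript $k$ marks the objects built from $(\n_0^k,\vv_0^k)$.

\step1
We have $R_0^k\to R_0$ and $S_0^k\to S_0$ in $L^2$. So $\sigma^k\to\sigma$ uniformly, and $\xi^k\to\xi$ uniformly because $\xi$ is $1$-Lipschitz. From
\[
\int_0^sU\,ds'=\int_0^{\xi(s)}\frac{(1,|R_0|^2,R_0)}{2c(\n_0)}\,dy
\]
and the same formula for $V$, we get $Z^{0,k}\to Z^0$ locally uniformly.

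\step2
Fix a triangle $\Delta^*=\Delta(X^*,Y^*)$ and put $W=Z^k-Z$. Define the matrices $A=\Gamma(Z)(\,\cdot\,,Z_Y^k)$ and $B=\Gamma(Z)(Z_X,\,\cdot\,)$. By Proposition \ref{global}, $A,A_X,B,B_Y$ are bounded on $\Delta^*$ uniformly in $k$. Bilinearity gives
\[
W_{XY}=AW_X+BW_Y+O(|W|)=(AW)_X+(BW)_Y+O(|W|).
\]
Let $m(\tau)$ be the maximum of $|W|$ on $\Delta^*\cap\Omega_\tau$. Insert the last formula into \eqref{int} and use \eqref{green}. Since $W=Z^{0,k}-Z^0$ on the initial line,
\[
m(\tau)\le C\max_{\Delta^*}|Z^{0,k}-Z^0|+C\int_0^\tau m(\tau')\,d\tau' .
\]
By Gronwall's inequality, $Z^k\to Z$ uniformly on $\Delta^*$. The same holds for $x^k\to x$. Indeed, \eqref{x} gives
\[
x^k-x=(\xi^k-\xi)(-Y)+\int_{-Y}^X(c^k-c)\,t^k_X\,dX'+\int_{-Y}^Xc\,(t^k-t)_X\,dX',
\]
and the last term tends to zero uniformly after an integration by parts.

\step3
For $P\in\Delta^*$, estimate \eqref{holder} applied to $\n^k$ yields
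\[
|\n^k-\n|(\Phi(P))\le\bigl(C\,\E_0^k\,|\Phi(P)-\Phi^k(P)|\bigr)^{1/2}+|\N^k(P)-\N(P)| .
\]
The right side tends to zero uniformly. Since $\Phi$ is proper and onto, every bounded subset of $[0,\infty)\times\R$ lies in $\Phi(\Delta^*)$ for some $\Delta^*$. \qed

\begin{thebibliography}{99}

\bibitem{AH} G.~Al\`i and J.~K.~Hunter, Orientation waves in a director field with rotational inertia, {\it Kinet. Relat. Models}, {\bf 2} (2009), 1--37.

\bibitem{BCZ} A.~Bressan, G.~Chen and Q.~Zhang, Unique conservative solutions to a variational wave equation, arXiv:1411.2012.

\bibitem{BZ} A.~Bressan and Y.~Zheng, Conservative solutions to a nonlinear variational wave equation, {\it Comm. Math. Phys.}, {\bf 266} (2006), 471--497.

\bibitem{CCS} H.~Cai, G.~Chen and Y.~Shen, Lipschitz optimal transport metric for a wave system modeling nematic liquid crystals, arXiv:2304.11535.

\bibitem{CHL} G.~Chen, T.~Huang and W.~Liu, Poiseuille flow of nematic liquid crystals via the full Ericksen--Leslie model, arXiv:1906.09658.

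\bibitem{CZZ} G.~Chen, P.~Zhang and Y.~Zheng, Energy conservative solutions to a nonlinear wave system of nematic liquid crystals, {\it Comm. Pure Appl. Anal.}, {\bf 12} (2013), 1445--1468.

\bibitem{CZ} G.~Chen and Y.~Zheng, Singularity and existence to a wave system of nematic liquid crystals, arXiv:1207.5190.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.}, {\bf 98} (1989), 511--547.

\bibitem{Eis} L.~P.~Eisenhart, Dynamical trajectories and geodesics, {\it Ann. of Math.}, {\bf 30} (1928--29), 591--606.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{GHZ} R.~T.~Glassey, J.~K.~Hunter and Y.~Zheng, Singularities of a variational wave equation, {\it J. Differential Equations}, {\bf 129} (1996), 49--78.

\bibitem{Gu} C.-H.~Gu, On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space, {\it Comm. Pure Appl. Math.}, {\bf 33} (1980), 727--737.

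\bibitem{HR} H.~Holden and X.~Raynaud, Global semigroup of conservative solutions of the nonlinear variational wave equation, {\it Arch. Ration. Mech. Anal.}, {\bf 201} (2011), 871--964; arXiv:0910.5247.

\bibitem{Ku} W.~Kulpa, The Poincar\'e--Miranda theorem, {\it Amer. Math. Monthly}, {\bf 104} (1997), 545--550.

\bibitem{MTT} R.~R.~Metsaev, C.~B.~Thorn and A.~A.~Tseytlin, Light-cone superstring in AdS space-time, arXiv:hep-th/0009171.

\bibitem{Mu} O.~M\"uller, The Cauchy problem of Lorentzian minimal surfaces in globally hyperbolic manifolds, arXiv:math/0210352.

\bibitem{Sax} R.~A.~Saxton, Dynamic instability of the liquid crystal director, {\it Contemp. Math.}, {\bf 100} (1989), 325--330.

\bibitem{ZZ10} P.~Zhang and Y.~Zheng, Conservative solutions to a system of variational wave equations of nematic liquid crystals, {\it Arch. Ration. Mech. Anal.}, {\bf 195} (2010), 701--727.

\bibitem{ZZ12} P.~Zhang and Y.~Zheng, Energy conservative solutions to a one-dimensional full variational wave system, {\it Comm. Pure Appl. Math.}, {\bf 65} (2012), 683--726.

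\end{thebibliography}
\end{document}
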